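# Two sweeps clear the market: a short proof of the Feldman–Lucier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Lucier proved that, for superadditive buyers and $m$ items, polynomially many demand queries suffice to find a market-clearing equilibrium over bundles whose welfare is within a factor $O(\sqrt m)$ of optimal. We give a short proof that uses no outside results. The seller posts a uniform price and visits each buyer once. He then marks the unsold items down to zero and visits each buyer once more. One elementary lemma and one counting inequality show that this gives an equilibrium with ratio $2\sqrt m$. The same two facts also prove the guarantee for Feldman and Lucier's own algorithm.

## 1. The theorem

There is a set $M$ of $m\ge1$ items, and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Valuations are *superadditive*: $v_i(S\cup T)\ge v_i(S)+v_i(T)$ for disjoint $S,T$. The *welfare* of an allocation $(x_1,\dots,x_n)$ of disjoint sets is $\sum_i v_i(x_i)$, and $\mathrm{OPT}$ is the maximum welfare.

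The seller partitions $M$ into *lots* and prices each lot. A set $S$ is *available* if it is a union of lots, possibly empty. Its price $p(S)$ is the sum of their prices. Buyer $i$ *demands* an available set if it maximizes her utility $v_i(S)-p(S)$ over available sets $S$.

A *market-clearing combinatorial Walrasian equilibrium* (MC-CWE) is an allocation of all the items, with the nonempty $x_i$ as lots, together with prices at which each buyer $i$ demands $x_i$. Feldman and Lucier also permit an unallocated remainder at price zero. We will not need one.

We use their query model. A *demand query* presents lots and prices to a buyer and returns a demanded set, with ties broken arbitrarily. A *value query* returns $v_i(S)$. Both their algorithm and ours read values. As usual [1], value queries reduce to demand queries. For $b$-bit integer values, offer $S$ as one lot, price the rest prohibitively, and find $v_i(S)$ by binary search with $b$ queries.

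**Theorem** (Feldman and Lucier [7, Theorem 3.2], here with explicit bounds). *For superadditive buyers, an MC-CWE with welfare $W\ge \mathrm{OPT}/(2\sqrt m)$ can be computed deterministically in polynomial time, using $2n$ demand queries and at most $3n$ value queries. Its revenue equals $W$.*

### Previous work

The proof in [7] is the only earlier proof of the $O(\sqrt m)$ theorem that I know. It has four components:

1. A greedy phase repeatedly finds a set of maximum value per item. It relies on Blumrosen and Nisan's simulation of relative-demand queries [1].
2. The greedy allocation is compared with giving all the items to one buyer.
3. A local search restores equilibrium. A separate termination argument bounds it by $n^2$ iterations, each of which queries every buyer.
4. The ratio is proved by replacing each buyer with $2^m$ single-minded buyers, comparing the two executions, and invoking the $O(\sqrt m)$ approximation theorem of [1].

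Dobzinski, Feldman, Talgam-Cohen and Weinstein [4] rederive the *existence* of an optimal MC-CWE for superadditive buyers from the integrality of a linear program. Cohen-Addad, Eden, Feldman and Fiat [2, §5.2] rebundle a given optimal allocation to obtain prices that are robust to arrival order and ties. Neither of these results supplies the approximation algorithm.

### What is new

The key observation is that a superadditive buyer needs only one turn. Once her demanded set is merged and priced at her value, later merges and price increases never give her positive utility. This removes the termination argument.

Applied at a suitable uniform price, the same observation also bounds $\mathrm{OPT}$. This removes the greedy phase, the separate comparison step, the single-minded reduction and both appeals to [1]. The number of queries becomes $O(n)$, whereas the bound in [7] is $O(n^3)$ for the local search alone.

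Two ingredients are borrowed. Merging a demanded set comes from Feldman, Gravin and Lucier [6], and repricing it at its owner's value is the local step of [7]. Balancing a uniform item price against the value of the grand bundle is the idea behind the $O(\sqrt m)$ auction of Dobzinski, Nisan and Schapira [5].

Section 2 is the entire proof. Section 3 treats the original algorithm, and Section 4 derives the other superadditive algorithms of [7].

## 2. The proof

In a **turn** of buyer $i$, she names a demanded set $D$. If $D\ne\emptyset$, the lots in $D$ are taken from their owners, if any, and merged into one lot. This lot has owner $i$ and price $v_i(D)$. A **sweep** gives one turn to each buyer, in any order.

Call buyer $i$ **priced out** if $v_i(S)\le p(S)$ for every available set $S$.

**Lemma.** *A turn makes no new set available, and does not lower the price of any set that remains available. After her turn, a buyer is priced out. Consequently she stays priced out during later turns, and after a sweep every buyer is priced out.*

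*Proof.* Let $u=v_i-p$ be the buyer's utility before her turn. Her set $D$ maximizes $u$, so $u(D)\ge u(\emptyset)=0$. A set $S$ that is available after the turn was available before it, and either contains $D$ or is disjoint from $D$.

- If $S\supseteq D$, its price rises by $u(D)\ge 0$. Her utility for it becomes $u(S)-u(D)\le0$.
- If $S\cap D=\emptyset$, its price is unchanged. By superadditivity, $u(S)\le u(S\cup D)-u(D)\le 0$. ∎

**Algorithm.** Put $V=\max_i v_i(M)$, $t=\lceil\sqrt m\,\rceil$ and $r=V/t$.

> 1. Make each item an unowned lot of price $r$. Sweep.
> 2. Cut the price of each still unowned item to $0$ and give it to buyer 1. Sweep again.
>
> Output: buyer $i$ receives the union $x_i$ of the lots she owns, as one lot, at their total price.

Finding $V$ takes $n$ value queries. Each of the $2n$ turns takes one demand query and at most one value query.

**Equilibrium.** When the second sweep starts, every lot has an owner who values it at least at its price. Turns preserve this property. So at the end all items are allocated, and $v_i(x_i)\ge p(x_i)$ by superadditivity.

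By the Lemma, every buyer is priced out. Hence $x_i$ gives buyer $i$ utility exactly $0$, and no available set gives her more. The merging in the output step only removes alternatives. The output is therefore an MC-CWE, and its welfare $W$ equals its revenue $p(M)$.

**Welfare.** Let $U$ be the set of items that are unowned after the first sweep, and let $k=m-|U|$. At that moment every buyer is priced out, and every subset of $U$ is still available at $r$ per item. Thus

$$v_i(S)\le r|S|\qquad\text{for all } i \text{ and all } S\subseteq U. \tag{1}$$

The price of $M\setminus U$ starts at $kr$ and does not fall during the first sweep. So $p(M)\ge kr$ after the price cut, and hence also at the end. At the end we also have $p(M)\ge V$, because every buyer is priced out. Thus

$$W\ge kr\qquad\text{and}\qquad W\ge V. \tag{2}$$

In an optimal allocation, at most $k$ buyers receive an item outside $U$, and each of them has value at most $V$. The other buyers receive disjoint subsets of $U$. By (1) and (2),

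$$\mathrm{OPT}\le kV+(m-k)r=(t-1)\,kr+\frac mt\,V\le\Big(t-1+\frac mt\Big)W\le 2\sqrt m\;W. \tag{3}$$

This proves the Theorem. ∎

## 3. The same proof covers the original algorithm

Theorem 3.2 of [7] is phrased for a particular algorithm. We now prove that literal statement too, with ratio $2\sqrt m$. In our terminology, the algorithm is as follows.

> **Phase 1.** Start with $R=M$ and all $x_i$ empty. While $R\neq\emptyset$, choose a buyer $i$ and a nonempty $S\subseteq R$ that maximize the density $v_i(S)/|S|$, and move $S$ from $R$ to $x_i$. Afterwards, if some buyer values $M$ above the current welfare, give her all of $M$ instead.
>
> **Phase 2.** Treat the nonempty $x_j$ as lots with prices $v_j(x_j)$. While some buyer has positive utility for an available set, choose the buyer $i$ and set $T$ of greatest utility, and transfer $T$ into $x_i$.

**Equilibrium.** In Phase 2, buyer $i$ has utility $0$ for $x_i$. By superadditivity she therefore demands $x_i\cup T$ whenever she demands $T$. So each iteration is a turn of a buyer who is not yet priced out. By the Lemma, there are at most $n$ iterations, and the welfare $p(M)$ never falls. At the end every buyer is priced out, so the outcome is an MC-CWE with $W\ge V$.

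**Welfare.** Let $U$ be the first value of $R$ for which (1) holds. It exists because (1) holds for the empty set. Every set chosen earlier had density greater than $r$, so superadditivity gives $W\ge r(m-|U|)$. Thus (1) and (2) hold, and (3) applies unchanged.

**Queries.** An iteration of Phase 2 takes $O(n)$ queries. Phase 1 has at most $m$ rounds, each of which needs a densest subset of $R$ for each buyer $i$. This is found by Dinkelbach's iteration [3].

Start with $S=R$. Ask for a demanded set $D$ when items in $R$ cost $\lambda=v_i(S)/|S|$ each and all other items cost $V+1$. If $D$ has utility $0$, then $S$ is densest. Otherwise replace $S$ by $D$ and repeat, now at price $\lambda'=v_i(D)/|D|>\lambda$. If the next answer $D'$ also has positive utility, then

$$(\lambda'-\lambda)|D'|<v_i(D')-\lambda|D'|\le v_i(D)-\lambda|D|=(\lambda'-\lambda)|D|.$$

So $|D'|<|D|$, and the iteration ends within $m+1$ demand queries. ∎

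## 4. Consequences

Feldman and Lucier give separate algorithms and proofs for their two value-query theorems. Both follow from Section 2, as does the existence of an optimal equilibrium.

**Corollary 1.** *For superadditive buyers, any allocation can be turned into an MC-CWE of at least the same welfare with $n$ demand queries and at most $2n$ value queries. In particular, some MC-CWE has welfare $\mathrm{OPT}$.*

*Proof.* Give any unallocated items to buyer 1. Make each nonempty bundle a lot, priced at its owner's value. Sweep once and output as before. The equilibrium argument of Section 2 applies, and $p(M)$ has not fallen. ∎

**Corollary 2** ([7, Theorem 3.7]). *For single-minded buyers, an MC-CWE with ratio $2\sqrt m$ can be computed in polynomial time from value queries alone.*

*Proof.* A single-minded buyer has value $w_i$ for supersets of a nonempty set $S_i$, and value $0$ otherwise. This valuation is superadditive. We learn it with $m+1$ value queries: $w_i=v_i(M)$, and if $w_i>0$ then $S_i=\{j: v_i(M\setminus\{j\})=0\}$.

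She demands the union of the lots that meet $S_i$ if its price is below $w_i$. Otherwise she demands $\emptyset$. So we can answer her demand queries ourselves. ∎

**Corollary 3** ([7, Theorem 3.6]). *For superadditive buyers and $m\ge2$, an MC-CWE with ratio $O(m/\sqrt{\log m})$ can be computed with $O(nm)$ value queries.*

*Proof.* Following [7, 8], split $M$ into at most $\lceil\log_2 m\rceil$ blocks, each of size at most $s=\lceil m/\log_2m\rceil$. Run the algorithm of Section 2 with these blocks as the initial lots, with $t=\lceil\sqrt{ms}\,\rceil$ and initial price $r=V/t$ per item. At most $2m$ sets are ever available, so $2m$ value queries per buyer answer all demand queries.

The equilibrium argument and (2) are unchanged. A set $S\subseteq U$ is covered by at most $|S|$ unsold blocks, so by monotonicity (1) becomes $v_i(S)\le rs|S|$. The count used in (3) now gives

$$\mathrm{OPT}\le kV+msr\le (t+ms/t)\,W=O\big(m/\sqrt{\log m}\big)\,W. \qquad ∎$$

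## Appendix. Uniform budget-additive buyers

The remaining algorithmic theorems of [7] concern a different class of valuations and are independent of the above. They too have a short direct proof.

Item $j$ has a weight $w_j\ge0$, and $w(S)$ denotes the total weight of $S$. Buyer $i$ has a budget $B_i$ and *likes* a set $L_i$ of items. As in [7], $w_j\le B_i$ for all $j\in L_i$. Her valuation is $v_i(S)=\min\{B_i,\,w(S\cap L_i)\}$.

**Proposition** ([7, Theorems 4.2 and 4.5]). *Any allocation $y$ can be turned in polynomial time into an MC-CWE with at least half its welfare. If all budgets are equal, no welfare is lost.*

*Proof.* List the items of $y_i\cap L_i$ by decreasing weight, and let $K_i$ be the longest prefix of total weight at most $B_i$. If some item is omitted, then $K_i$ is nonempty and the first omitted item weighs at most $w(K_i)$, so $2w(K_i)>B_i$. In all cases $v_i(K_i)=w(K_i)\ge v_i(y_i)/2$.

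Give $K_i$ to buyer $i$. Give every other item to a buyer of largest budget among those who like it, or to buyer 1 if nobody likes it. The resulting allocation $x$ has at least half the welfare of $y$. Moreover, $v_h(x_i)\le v_i(x_i)$ for all $h,i$:

- If $B_h\le B_i$, this holds because $i$ likes every item of $x_i$ that $h$ likes.
- If $B_h>B_i$, then $h$ likes no item of $x_i\setminus K_i$, so $v_h(x_i)\le w(K_i)\le v_i(x_i)$.

Price each $x_i$ at $v_i(x_i)$. The valuations are subadditive, so every buyer is priced out. Each buyer has utility $0$ for her own lot, so $x$ is an MC-CWE.

With equal budgets the second case never occurs. We may then take $K_i=y_i\cap L_i$ and lose nothing. ∎
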